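\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\uh}{\upharpoonright}

\begin{document}

\title[Deep Generic Sets over Incomplete Oracles]{There is a Deep Generic Set over Every Incomplete Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is Bennett deep if every computable time bound lengthens the shortest descriptions of its initial segments by an amount that tends to infinity. Li proved that a 1-generic set can be deep, whereas a weakly 2-generic set cannot. We show that a deep set can be 1-generic relative to an oracle $B$ if and only if $B$ does not compute the halting problem. For each $B$, we determine which depth magnitudes, up to $n$ minus a computable order, such a set can have. We also construct a deep 1-generic set that is $K$-trivial up to every $\Delta^0_2$ order, which answers a question of Moser and Stephan.
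\end{abstract}

\maketitle

\section{Introduction}
Bennett \cite{Bennett} proposed logical \emph{depth} as a measure of the computational work stored in an object. The halting set is the standard example: its initial segments have very short descriptions, but these take a very long time to unpack. A sequence of zeros stores no such work. Generic sets contain enormous blocks of zeros, so it is surprising that one of them can be deep, as Li \cite{Li} has shown. This paper determines how far that phenomenon extends.

Depth is defined through prefix-free Kolmogorov complexity, for which our reference is Downey and Hirschfeldt \cite{DH}. Fix a prefix-free machine $\U$ such that every prefix-free machine $M$ has a coding string $\pi$ with $\U(\pi p)=M(p)$ for all $p$. As usual, a program that halts within $s$ steps has length at most $s$. Numbers and other finite objects are identified with strings, $\preceq$ is the prefix relation, logarithms are to base 2, and $\leq^+$ denotes inequality up to an additive constant.

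\begin{defn}
For a string $x$ and a function $t\colon\N\to\N$, let
\begin{align*}
K(x)&=\min\{|p|:\U(p)=x\},\\
K^t(x)&=\min\{|p|:\U(p)=x\text{ within }t(|x|)\text{ steps}\},\\
d^t(x)&=K^t(x)-K(x),
\end{align*}
where $\min\emptyset=\infty$.
\end{defn}

Increasing $t$ can only decrease $d^t$. If $t$ is computable, then $x\mapsto2^{-K^t(x)}$ is a computable rational-valued function, uniformly in an index for $t$, and
\begin{equation}\label{kraft}
\sum_x2^{-K^t(x)}\leq1.
\end{equation}
We freely use the facts that $K(n)\leq^+2\log(n+1)$ and that $K(\psi(a,b))\leq^+K(a)+K(b)$ for each partial computable $\psi$.

An \emph{order} is a non-decreasing unbounded function from $\N$ to $\N$. Orders need not be computable. Following Moser and Stephan \cite{MS}, we use them to measure the magnitude of depth.

\begin{defn}
A set $A$ is \emph{deep} if $\lim_nd^t(A\uh n)=\infty$ for every computable $t$, and \emph{shallow} otherwise. For an order $g$, the set $A$ is \emph{$g$-deep} if for every computable $t$ we have $d^t(A\uh n)\geq g(n)$ for almost all $n$.
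\end{defn}

A string $\tau$ \emph{decides} a set of strings $S$ if either $\tau\in S$ or no $x\succeq\tau$ is in $S$. A set $A$ is \emph{1-generic relative to $B$} if every $B$-c.e.\ set of strings is decided by an initial segment of $A$. Call $S$ \emph{dense} if every string has an extension in $S$. Then $A$ is \emph{weakly 1-generic relative to $B$} if it has an initial segment in every dense $B$-c.e.\ set. Weak 2-genericity is weak 1-genericity relative to $\emptyset'$.

Li \cite[Theorem 1.5]{Li} constructed a deep 1-generic set below $\emptyset'$. Bienvenu, Delle Rose, and Merkle showed that weakly 2-generic sets are shallow; see \cite[Proposition 1.7]{Li}. These results settle the oracles that are computable and those that compute $\emptyset'$. Our main theorem settles all oracles. Call $B$ \emph{incomplete} if $B\not\geq_T\emptyset'$; we do not require $B\leq_T\emptyset'$.

\begin{thm}\label{main}
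The following are equivalent for every set $B$.
\begin{enumerate}
\item $B$ is incomplete.
\item Some deep set $A\leq_TB'$ is 1-generic relative to $B$.
\item Some deep set is weakly 1-generic relative to $B$.
\end{enumerate}
\end{thm}

Only the genericity is relativized here. Relativizing the whole of Li's proof gives a set that is deep with respect to $K^B$, and such a set need not be deep, as the case $B=\emptyset'$ shows.

We obtain Theorem \ref{main} from a quantitative version, which involves Solovay's function
$$\alpha(n)=\min\{K(m):m\geq n\}.$$

\begin{thm}\label{rate}
Let $B$ be a set, and let $g$ be an order such that, for some computable order $\lambda$, we have $g(n)\leq n-\lambda(n)$ for almost all $n$. The following are equivalent.
\begin{enumerate}
\item No $B$-computable order $h$ satisfies $h(n)\leq g(n)+\alpha(n)$ for all $n$.
\item Some $g$-deep set is 1-generic relative to $B$.
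\item Some $g$-deep set is weakly 1-generic relative to $B$.
\end{enumerate}
If these hold and $C\geq_TB'\oplus g$, then there is a set $A$ as in \textup{(2)} with $A\oplus B'\oplus g\equiv_TC$.
\end{thm}

The hypothesis on $g$ is close to the trivial ceiling, since $K^t(x)\leq|x|+O(\log|x|)$ for a suitable computable $t$. Several consequences concern ordinary 1-generic sets.

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item For $g$ as in Theorem \ref{rate}, a $g$-deep 1-generic set exists if and only if there is no computable order $h\leq g$.
\item Every $C\geq_T\emptyset'$ is Turing equivalent to the jump of a deep 1-generic set.
\item For every 1-generic set $B$ there is a set $A$ such that $B\oplus A$ is deep and 1-generic.
\item Given countably many incomplete sets, a single deep set is 1-generic relative to each of them. This applies in particular to the family of all incomplete arithmetical sets.
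\end{enumerate}
\end{cor}

By (3), anything computable from a 1-generic set is computable from a deep one. For example, Zhao's 1-generic set computing a uniformly almost everywhere dominating function \cite{Zhao} can be taken to be deep.

Our last result concerns how compressible a deep 1-generic set can be. A set $A$ is \emph{$K$-trivial} if $K(A\uh n)\leq^+K(n)$, and Moser and Stephan \cite{MS} proved that such sets are shallow. On the other hand, Lathrop and Lutz \cite{LL} found a deep set with $K(A\uh n)\leq^+K(n)+h(n)$ for every computable order $h$. Herbert \cite{Herbert} constructed sets that satisfy this bound for every $\Delta^0_2$ order without being $K$-trivial, and Moser and Stephan \cite[Section 4.4]{MS} asked whether such a set can be deep.

\begin{thm}\label{herbert}
There is a deep 1-generic set $A$ such that, for every $\Delta^0_2$ order $h$, we have $K(A\uh n)\leq K(n)+h(n)$ for almost all $n$.
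\end{thm}

Here $\Delta^0_2$ cannot be replaced by $\Delta^0_3$. Indeed, Baartse and Barmpalias \cite{BB} gave a $\Delta^0_3$ order $h$ for which $K(A\uh n)\leq^+K(n)+h(n)$ implies $K$-triviality.

Li's proof is a $\emptyset''$-priority argument, built on the diagonalization methods of H\"olzl, Kr\"aling, and Merkle \cite{HKM} and of Downey, McInerney, and Ng \cite{DMN}. We borrow its central idea: if the strings in some range of lengths carry little of the weight in \eqref{kraft}, then all of them can be compressed, and a genericity requirement may act freely in that range. The difficulty with an oracle is that only $B$ knows how long the range must be, while the compression has to be done without $B$. We overcome this by building a computable perfect tree of deep strings and, for each possible end of the range, compressing one light cone above a fixed level of the tree. No priority argument is needed.

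We first prove the negative halves of Theorems \ref{main} and \ref{rate}. They use the following standard properties of $\alpha$.

\begin{lem}\label{alpha}
The function $\alpha$ is a $\emptyset'$-computable order. Moreover, for any order $h$:
\begin{enumerate}
\item if $h(n)\leq2\alpha(n)$ for almost all $n$, then $h$ computes $\emptyset'$;
\item if $h$ is computable, then $2\alpha(n)\leq h(n)$ for almost all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $\alpha$ is non-decreasing. It is unbounded because only finitely many numbers have complexity below a given bound. The relation $\alpha(n)\leq k$ is $\Sigma^0_1$, so $\alpha\leq_T\emptyset'$.

For (1), there is a constant $c$ such that, whenever $j$ enters $\emptyset'$ at stage $s$, we have $h(s)\leq2j+c$. This is because $h(s)\leq^+2K(s)$ and $K(s)\leq^+K(j)\leq^+j$. So $h$ computes from $j$ a bound on $s$.

For (2), let $n_k$ be least with $h(n_k)>k$. If $h(n)=k$, then $n<n_k$, and hence $\alpha(n)\leq K(n_k)\leq^+2\log(k+1)$.
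\end{proof}

Part (1) of the next proposition is the result of Bienvenu, Delle Rose, and Merkle mentioned above. We include it because part (2) uses the same padding argument.

\begin{prop}\label{negative}
Let $A$ be weakly 1-generic relative to $B$.
\begin{enumerate}
\item If $B\geq_T\emptyset'$, then $A$ is shallow.
\item If $g$ is an order and $h\leq g+\alpha$ for some $B$-computable order $h$, then $A$ is not $g$-deep.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M(p)=\sigma10^r$ if $\U(p)$ outputs $\sigma$ after exactly $r$ steps, and let $\pi$ be a coding string for $M$. Let $t(n)$ be the largest running time of $\U(\pi p)$ among the finitely many $p$ for which $\U(p)$ halts within $n$ steps, or $0$ if there are none. Then $t$ is computable.

Given $\sigma$, put $\hat\sigma=M(p)$ for a shortest program $p$ for $\sigma$. Then $\hat\sigma$ extends $\sigma$, and $K^t(\hat\sigma)\leq K(\sigma)+|\pi|$. Also $K(\sigma)\leq^+K(\hat\sigma)$, since $\sigma$ can be read off from $\hat\sigma$. So we may fix $c$ such that for all $\sigma$ and $x$,
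\begin{equation}\label{pad}
K^t(\hat\sigma)\leq K(\sigma)+c,\qquad d^t(\hat\sigma)\leq c,\qquad K(|x|)\leq K(x)+c.
\end{equation}
A dense set stays dense when finitely many strings are removed. Hence $A$ has infinitely many initial segments in each dense $B$-computable set.

For (1), apply this to $\{x:d^t(x)\leq c\}$, which is $\emptyset'$-computable and is dense by \eqref{pad}.

For (2), we may assume by (1) that $B$ is incomplete. Then $K(m)<h(m)/2$ for infinitely many $m$. Otherwise we would have $\alpha(n)\geq h(n)/2$ for almost all $n$, contrary to Lemma \ref{alpha}(1). Consider the $B$-computable set
$$V=\{x:K^t(x)+c<h(|x|)\}.$$
Given $\sigma$, let $\tau=\sigma0^m$ for such an $m$. There is a constant $c_\sigma$, independent of $m$, with $K^t(\hat\tau)+c\leq K(m)+c_\sigma$. If $m$ is large, this is less than $h(m)\leq h(|\hat\tau|)$. Thus $V$ is dense. Finally, if $x\in V$ has length $n$, then $K(x)\geq K(n)-c\geq\alpha(n)-c$, and so
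$$d^t(x)\leq K^t(x)+c-\alpha(n)<h(n)-\alpha(n)\leq g(n).$$
Therefore $d^t(A\uh n)<g(n)$ for infinitely many $n$.
\end{proof}

\begin{remark}\label{coding}
As in \cite{BDM,BP}, we compress strings by means of semimeasures. A \emph{finite semimeasure} is a function $q$ from strings to non-negative rationals that has finite support and satisfies $\sum_xq(x)\leq1$. It is a finite object, so $K(q)$ is defined. The function $\mu(x)=\sum_q2^{-K(q)}q(x)$ is lower semicomputable and has sum at most 1. Levin's coding theorem (see \cite[Section 3.9]{DH}) states that $K(x)\leq^+-\log\mu(x)$ for any such function. Hence there is a constant $c_0$ such that
\begin{equation}\label{code}
K(x)\leq K(q)-\log q(x)+c_0
\end{equation}
for every finite semimeasure $q$ and every $x$ with $q(x)>0$. In applying this we ignore strings with $K^t(x)=\infty$, since they satisfy every lower bound on $d^t(x)$.
\end{remark}

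\section{The Proof of Theorems \ref{main} and \ref{rate}}\label{secmain}
In Theorem \ref{rate}, (2) clearly implies (3), and (3) implies (1) by Proposition \ref{negative}(2). So fix $B$, $g$ and $\lambda$ as in that theorem, assume (1), and fix $C\geq_TB'\oplus g$.

Let $(\varphi_i)_{i\in\N}$ be the standard enumeration of the partial computable functions, and $(S_e)_{e\in\N}$ that of the $B$-c.e.\ sets of strings. For a finite set $F$ of indices of total functions, put $t_F(n)=\max\{\varphi_i(n):i\in F\}$, with $\max\emptyset=0$. Then $d^{\varphi_i}\geq d^{t_F}$ for all $i\in F$. We build $A$ by finite extensions.

\medskip
\emph{Requirements:}
\begin{itemize}
\item[$D_i$:] If $\varphi_i$ is total, then $d^{\varphi_i}(A\uh n)\geq g(n)$ for almost all $n$.
\item[$G_e$:] Some initial segment of $A$ decides $S_e$.
\end{itemize}

\medskip
\emph{Strategies:} A \emph{perfect tree} is a map $T$ from strings to strings such that $T(\rho0)$ and $T(\rho1)$ are always incomparable extensions of $T(\rho)$. A string is \emph{on} $T$ if it is a prefix of some $T(\rho)$. We write $\varepsilon$ for the empty string.

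The strategy for finitely many of the $D_i$ is to stay on the tree given by the next lemma. The martingale in its proof is of the kind used to prove the ample excess lemma of Miller and Yu \cite{MY}. Obtaining depth from a compressible sequence that defeats a computable martingale goes back to \cite{LL}.

\begin{lem}\label{tree}
For each computable order $w$ there is a number $s_0$ with the following property. Let $|\sigma|\geq s_0$, and let $F\subseteq\{0,\ldots,|\sigma|-1\}$ be a set of indices of total functions. Then there is a perfect tree $T$, computable uniformly from $\sigma$ and $F$, such that $T(\varepsilon)=\sigma$ and
$$d^{t_F}(x)\geq|x|-8w(|x|)$$
for every $x$ on $T$ with $w(|x|)\geq|\sigma|$.
\end{lem}
\begin{proof}
Write $t=t_F$, and define
$$u(z)=2^{-K^t(z)-w(|z|)},\qquad M(y)=\sum_{z\prec y}2^{|z|}u(z)+2^{|y|}\sum_{z\succeq y}u(z),$$
where the first sum is over the proper prefixes of $y$. Then $M(y0)+M(y1)=2M(y)$, and $M(\varepsilon)\leq1$ by \eqref{kraft}. Also
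\begin{equation}\label{prefixsum}
\sum_{z\preceq y}2^{|z|}u(z)\leq M(y).
\end{equation}
Since $\sum_{|z|\geq n}u(z)\leq2^{-w(n)}$, the real $M(y)$ is computable uniformly from $y$ and $F$.

Put $b=2^{|\sigma|+1}$, and call $y$ \emph{cheap} if $M(y)<b$. This property is c.e., uniformly in $\sigma$ and $F$. The string $\sigma$ is cheap because $M(\sigma)\leq2^{|\sigma|}$. A cheap string $y$ has at least two cheap extensions of every sufficiently large length. Indeed, $M(y)$ is the average of $M$ over the extensions of $y$ by $j$ bits. If at most one of them is cheap, then $M(y)\geq(1-2^{-j})b$, which fails for large $j$.

Set $T(\varepsilon)=\sigma$. Given a cheap $T(\rho)$, search for two distinct cheap extensions of it with a common length $n$ such that $w(n)\geq|\rho|+1$. Let these be $T(\rho0)$ and $T(\rho1)$. Thus $w(|T(\rho)|)\geq|\rho|$ for all $\rho$.

Let $x$ be on $T$, and take a shortest $\rho$ with $x\preceq T(\rho)$. If $\rho\neq\varepsilon$, then $x$ extends $T(\rho^-)$, where $\rho^-$ is $\rho$ without its last bit. So in all cases $|\rho|\leq w(|x|)+1$. Define $q(z)=2^{|z|}u(z)/b$ for $z\preceq T(\rho)$, and $q(z)=0$ otherwise. By \eqref{prefixsum}, $q$ is a finite semimeasure. It is computed from $(\sigma,F,\rho)$ by a partial algorithm that depends only on $w$. We can encode this triple in a prefix-free way by writing $1^{|\sigma|}0\sigma$, then $|\sigma|$ bits for $F$, and then $1^{|\rho|}0\rho$. Hence $K(q)\leq3|\sigma|+2|\rho|+c_1$, where $c_1$ depends only on $w$. Now \eqref{code} gives
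$$K(x)\leq\bigl(3|\sigma|+2|\rho|+c_1\bigr)+\bigl(K^t(x)+w(|x|)-|x|+|\sigma|+1\bigr)+c_0.$$
With $s_0=c_0+c_1+3$, it follows that
$$d^t(x)\geq|x|-3w(|x|)-4|\sigma|-s_0.$$
The right side is at least $|x|-8w(|x|)$ when $s_0\leq|\sigma|\leq w(|x|)$.
\end{proof}

To satisfy $G_e$ we may have to leave the tree. The next lemma provides a place to do so. What matters is that the level $2k$ does not depend on the length $L$, and that $L$ costs only $\alpha(L)$ bits of depth.

\begin{lem}\label{cone}
Let $t$ be a computable function and $T$ a computable perfect tree. There is a $k_0$ such that, for all $k\geq k_0$ and all $L$, some $\rho$ of length $2k$ satisfies
$$d^t(x)\geq k-\alpha(L)\quad\text{for all }x\succeq T(\rho)\text{ with }|x|\leq L.$$
\end{lem}
\begin{proof}
Given $k$ and $m$, consider the $4^k$ finite sets
$$N_\rho=\{x:x\succeq T(\rho)\text{ and }|x|\leq m\},\qquad|\rho|=2k.$$
They are pairwise disjoint. By \eqref{kraft}, some $\rho$ has $\sum_{x\in N_\rho}2^{-K^t(x)}\leq4^{-k}$; take the leftmost one. The function that equals $4^k2^{-K^t(x)}$ on $N_\rho$ and $0$ elsewhere is a finite semimeasure computable from $k$ and $m$. So by \eqref{code} there is a constant $c$, depending only on $t$ and $T$, such that
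$$d^t(x)\geq2k-K(k)-K(m)-c\quad\text{for all }x\in N_\rho.$$
Choose $k_0$ so that $K(k)+c\leq k$ for all $k\geq k_0$. Given $L$, apply the above to an $m\geq L$ with $K(m)=\alpha(L)$.
\end{proof}

We now combine the two strategies. For the rest of this section, let $w(n)=\lfloor\lambda(n)/8\rfloor$ and take $s_0$ from Lemma \ref{tree}. Fix $s_1>s_0$ so large that $w(n)\geq s_1$ implies $g(n)\leq n-8w(n)$. For $\sigma\preceq\tau$, let
$$R(\sigma,\tau)=\{x:x\text{ is comparable with }\tau\text{ and }|\sigma|\leq w(|x|)\leq|\tau|\}.$$
This finite set can be computed from $\sigma$ and $\tau$. The step from $\sigma$ to $\tau$ is responsible for the depth of the strings in $R(\sigma,\tau)$. These include extensions of $\tau$, which gives the next tree time to become deep.

\begin{lem}\label{extend}
Let $|\sigma|\geq s_1$, let $F\subseteq\{0,\ldots,|\sigma|-1\}$ be a set of indices of total functions, and let $S$ be a $B$-c.e.\ set of strings. Then some $\tau\succeq\sigma$ decides $S$ and satisfies $d^{t_F}(x)\geq g(|x|)$ for all $x\in R(\sigma,\tau)$.
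\end{lem}
\begin{proof}
Let $T$ be the tree given by Lemma \ref{tree}. We define a computable perfect tree $T^*$, all of whose strings are on $T$, and a total $B$-computable function $E$ such that $E(\rho)$ extends $T^*(\rho)$ and decides $S$. There are two cases.

Case 1: some $T(\rho_0)$ has no extension in $S$. Put $T^*(\rho)=E(\rho)=T(\rho_0\rho)$.

Case 2: otherwise. Put $T^*=T$, and let $E(\rho)$ be the first extension of $T(\rho)$ to be enumerated into $S$.

In either case, take a strictly increasing $B$-computable function $H$ such that $w(H(k))>|E(\rho)|$ for all $\rho$ of length $2k$. We claim that
\begin{equation}\label{escape}
g(H(k))+\alpha(H(k))\leq k\quad\text{for infinitely many }k.
\end{equation}
Suppose the inequality fails for all $k\geq k_1$. Let $h(n)$ be the largest $k\geq k_1$ with $H(k)\leq n$, or $0$ if there is none. Then $h$ is a $B$-computable order, and $h\leq g+\alpha$ because $g+\alpha$ is non-decreasing. This contradicts assumption (1).

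Apply Lemma \ref{cone} to $t_F$ and $T^*$. Choose $k\geq k_0$ satisfying the inequality in \eqref{escape}, put $L=H(k)$, and let $\rho$ be the string that the lemma provides. Set $\tau=E(\rho)$. Then $\tau$ extends $\sigma$ and decides $S$.

Let $x\in R(\sigma,\tau)$. Since $x$ is comparable with $\tau$, it is comparable with $T^*(\rho)$. If $x\preceq T^*(\rho)$, then $x$ is on $T$ and $w(|x|)\geq|\sigma|\geq s_1$, so
$$d^{t_F}(x)\geq|x|-8w(|x|)\geq g(|x|).$$
If $x\succeq T^*(\rho)$, note that $w(|x|)\leq|\tau|<w(L)$ gives $|x|<L$. Hence
\[d^{t_F}(x)\geq k-\alpha(L)\geq g(L)\geq g(|x|).\qedhere\]
\end{proof}

\emph{Construction:} Let $\sigma_0=0^{s_1}$. At stage $e$ we are given $\sigma_e$ with $|\sigma_e|\geq s_1+e>e$. Call $\tau\succeq\sigma_e$ \emph{acceptable} if it decides $S_e$ and, for each $i\leq e$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $\varphi_i$ is not total;
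\item[(b)] for every $x\in R(\sigma_e,\tau)$, the value $\varphi_i(|x|)$ is defined and $d^{\varphi_i}(x)\geq g(|x|)$.
\end{enumerate}
Clause (b) makes sense for partial $\varphi_i$, as $d^{\varphi_i}(x)$ involves only the value $\varphi_i(|x|)$.

An acceptable string exists, by Lemma \ref{extend} with $F=\{i\leq e:\varphi_i\text{ is total}\}$. We do not need to know this $F$ to find one. Whether $\tau$ decides $S_e$ is computable in $B'$, clause (a) is c.e.\ in $\emptyset'$, and clause (b) is computable in $\emptyset'\oplus g$. So the acceptable strings can be enumerated by $B'\oplus g$, uniformly in $e$ and $\sigma_e$. Let $\tau_e$ be the first one enumerated. Coding $C$ as in Friedberg's jump inversion theorem, put $\sigma_{e+1}=\tau_eC(e)$. Finally, let $A=\bigcup_e\sigma_e$.

\medskip
\emph{Verification:} Each $G_e$ is met, because $\tau_e$ is an initial segment of $A$ that decides $S_e$. So $A$ is 1-generic relative to $B$.

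\begin{lem}\label{isdeep}
The set $A$ is $g$-deep.
\end{lem}
\begin{proof}
Let $\varphi_i$ be total. Almost every $n$ satisfies $w(n)\geq|\sigma_i|$. For such an $n$ there is an $e\geq i$ with $|\sigma_e|\leq w(n)<|\sigma_{e+1}|=|\tau_e|+1$. Then $A\uh n\in R(\sigma_e,\tau_e)$. Clause (a) fails for $i$, so clause (b) gives $d^{\varphi_i}(A\uh n)\geq g(n)$.
\end{proof}

\begin{lem}
$A\oplus B'\oplus g\equiv_TC$.
\end{lem}
\begin{proof}
The construction is computable in $C$, since $C\geq_TB'\oplus g$. Conversely, given $\sigma_e$, the oracle $B'\oplus g$ finds $\tau_e$, and then $A$ supplies $C(e)=A(|\tau_e|)$ and $\sigma_{e+1}$.
\end{proof}

This completes the proof of Theorem \ref{rate}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be incomplete. The order $g=\alpha$ satisfies the hypothesis of Theorem \ref{rate} with $\lambda(n)=\lfloor n/2\rfloor$. By Lemma \ref{alpha}, we have $\alpha\leq_TB'$, and no $B$-computable order lies below $2\alpha$. Theorem \ref{rate} with $C=B'$ gives an $\alpha$-deep, hence deep, set $A\leq_TB'$ that is 1-generic relative to $B$. So (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{negative}(1).
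\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), a computable order below $g$ is also below $g+\alpha$. Conversely, suppose that $h\leq g+\alpha$ is a computable order. Then $\lfloor h(n)/2\rfloor\leq g(n)$ for almost all $n$, by Lemma \ref{alpha}(2). Changing $\lfloor h/2\rfloor$ to $0$ on an initial segment gives a computable order below $g$. Now apply Theorem \ref{rate} with $B=\emptyset$.

For (2), apply Theorem \ref{rate} with $B=\emptyset$ and $g=\alpha$, and recall that $A'\equiv_TA\oplus\emptyset'$ for every 1-generic $A$ (see \cite{DH}).

For (3), the same fact shows that a 1-generic set $B$ is incomplete. Let $A$ be deep and 1-generic relative to $B$. The join of a 1-generic set with a set that is 1-generic relative to it is 1-generic \cite{Yu}, so $B\oplus A$ is 1-generic. The slow growth law \cite{Bennett,JLL} states that $Y$ is deep whenever $X\leq_{tt}Y$ for some deep $X$. So $B\oplus A$ is deep.

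For (4), take $g=\alpha$, and let $(S_e)_{e\in\N}$ list all sets of strings that are c.e.\ in at least one of the given oracles. Neither $w$ nor $s_1$ depends on the oracle, so Lemma \ref{extend} applies to every $S_e$. Run the construction with $C=\emptyset$, choosing any acceptable string at each stage. Every $S_e$ is decided, and the proof of Lemma \ref{isdeep} is unchanged.
\end{proof}

\section{The Proof of Theorem \ref{herbert}}
In this section $(S_e)_{e\in\N}$ lists the c.e.\ sets of strings and $(h_e)_{e\in\N}$ lists the $\Delta^0_2$ orders. The construction need not be effective.

\medskip
\emph{Requirements:}
\begin{itemize}
\item[$D_i$:] If $\varphi_i$ is total, then $\lim_nd^{\varphi_i}(A\uh n)=\infty$.
\item[$G_e$:] Some initial segment of $A$ decides $S_e$.
\item[$P_i$:] $K(A\uh n)\leq K(n)+h_i(n)$ for almost all $n$.
\end{itemize}

\medskip
\emph{Strategies:} The set $A$ will be a limit of computable sets. The first lemma lets us pass from one of them to the next as late as we wish. Its choice of $a_k$ is Li's genericity strategy \cite{Li}.

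\begin{lem}\label{switch}
Let $X$ be a computable set, $S$ a c.e.\ set of strings, and $F$ a finite set of indices of total functions. There are a number $k_*$ and, for $k\geq k_*$, uniformly computable sets $Y_k$ and numbers $a_k\geq k$ such that:
\begin{enumerate}
\item $Y_k\uh a_k=X\uh a_k$;
\item some initial segment of $Y_k$ decides $S$;
\item $d^{t_F}(Y_k\uh n)\geq k$ for all $n\geq a_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $t=t_F$, and take $s_0$ from Lemma \ref{tree} for the order $w(n)=\lfloor n/16\rfloor$. If some initial segment of $X$ has no extension in $S$, let $E(a)=X\uh a$. Otherwise, let $E(a)$ be the first extension of $X\uh a$ to be enumerated into $S$. In both cases $E$ is computable, and there is a $k_*>\max(F\cup\{s_0\})$ such that $E(a)$ decides $S$ for all $a\geq k_*$.

For $k\geq k_*$, let $a_k$ be the least $a\geq k$ with
$$\sum_{a\leq|x|\leq16|E(a)|}2^{-K^t(x)}\leq4^{-k}.$$
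It exists because the tails of the series \eqref{kraft} tend to $0$, and it is computable from $k$. Let $T$ be the tree of Lemma \ref{tree} for $\sigma=E(a_k)$ and $F$, and put $Y_k=\bigcup_jT(0^j)$. These sets are uniformly computable and satisfy (1) and (2).

If $n\geq16|\sigma|$, then Lemma \ref{tree} gives $d^t(Y_k\uh n)\geq n/2\geq k$. For the remaining lengths, consider the function that equals $4^k2^{-K^t(x)}$ when $a_k\leq|x|\leq16|\sigma|$, and $0$ otherwise. It is a finite semimeasure computable from $k$. By \eqref{code}, all these $x$ satisfy $d^t(x)\geq2k-K(k)-c$, with $c$ independent of $k$. Increasing $k_*$ so that $K(k)+c\leq k$ for all $k\geq k_*$ gives (3).
\end{proof}

The strategy for $P_i$ is to choose $k$ so that it can be recovered cheaply from any larger number. Delaying changes until an approximation to the order has settled is a familiar device in this setting; compare \cite{BB,Herbert}.

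\begin{lem}\label{hide}
Let $(Y_k)_{k\geq k_*}$ be uniformly computable sets and let $h$ be a $\Delta^0_2$ order. There are arbitrarily large $k$ such that $K(Y_k\uh n)\leq K(n)+h(n)$ for all $n\geq k$.
\end{lem}
\begin{proof}
Let $f(j)$ be the least $n$ with $h(n)\geq j$. By the limit lemma, $f$ has a computable approximation $(f_s)_{s\in\N}$. Let $J_j$ be the finite set of $s>0$ with $f_s(j)\neq f_{s-1}(j)$, and put
$$\kappa(j)=\max\bigl(\{j,f(j)\}\cup J_j\bigr),\qquad\kappa_n(j)=\max\bigl(\{j,f_n(j)\}\cup(J_j\cap[0,n])\bigr).$$
Then $\kappa_n(j)$ is computable from $j$ and $n$, and $\kappa_n(j)=\kappa(j)$ whenever $n\geq\kappa(j)$. So there is a constant $c$ such that, for all $j\geq k_*$ and $n\geq\kappa(j)$,
$$K(Y_{\kappa(j)}\uh n)\leq K(n)+K(j)+c.$$
If $j$ is large, then $K(j)+c\leq j\leq h(n)$ for these $n$, because $n\geq f(j)$. Thus $k=\kappa(j)\geq j$ is as required.
\end{proof}

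\emph{Construction:} Let $X_0=\emptyset$ and $\ell_0=0$. At stage $e$ we are given a computable set $X_e$ and a number $\ell_e$. Apply Lemma \ref{switch} to $X_e$, $S_e$ and $F_e=\{i\leq e:\varphi_i\text{ is total}\}$. Then apply Lemma \ref{hide} to the resulting sets and the $\Delta^0_2$ order $\min_{i\leq e}h_i$, obtaining a number $k_e>\ell_e$. Put $X_{e+1}=Y_{k_e}$ and $b_e=a_{k_e}$. Choose $\ell_{e+1}>b_e$ so that an initial segment of $X_{e+1}$ of length at most $\ell_{e+1}$ decides $S_e$.

\medskip
\emph{Verification:} For all $e$ we have $\ell_e<k_e\leq b_e<\ell_{e+1}$ and $X_{e+1}\uh b_e=X_e\uh b_e$. So $A=\lim_eX_e$ exists, and
$$A\uh b_{e+1}=X_{e+1}\uh b_{e+1}.$$
Since $\ell_{e+1}<b_{e+1}$, requirement $G_e$ is met.

Let $\varphi_i$ be total and $e\geq i$. For $b_e\leq n<b_{e+1}$, Lemma \ref{switch}(3) gives
$$d^{\varphi_i}(A\uh n)\geq d^{t_{F_e}}(X_{e+1}\uh n)\geq k_e.$$
As $k_e\to\infty$, requirement $D_i$ is met.

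Finally, let $e\geq i$ and $k_e\leq n<k_{e+1}$. Then $A\uh n=X_{e+1}\uh n$, and the choice of $k_e$ gives $K(A\uh n)\leq K(n)+h_i(n)$. This covers every $n\geq k_i$, so $P_i$ is met. Theorem \ref{herbert} follows. \qed

\end{document}
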